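\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{structure}{Structure Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\p{\partial}
\DeclareMathOperator{\cp}{cap}

\title[Weakly complete complex manifolds]{Weakly complete complex manifolds:\\ analyticity of the minimal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal kernel of a weakly complete manifold is the set where no global plurisubharmonic function is strictly plurisubharmonic. We prove that, in every dimension, it is a complex analytic subset as soon as the manifold has a real analytic plurisubharmonic exhaustion. It is the union of the subvarieties on which the exponential of the exhaustion has zero Monge--Amp\`ere volume, and its components are generically foliated by complex leaves lying in the level sets. This solves the Levi problem for such manifolds: they are Stein exactly when they contain no compact Levi flat real analytic set. No K\"ahler hypothesis is made.

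For exhaustions that are only smooth or continuous, we show that the minimal kernel is either the whole manifold or pluripolar. The proofs compare local and global Monge--Amp\`ere capacities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected noncompact complex manifold $X$ is \emph{weakly complete} if it has a smooth plurisubharmonic (psh) exhaustion function. Its \emph{minimal kernel} $\Sigma$, introduced by Slodkowski and Tomassini, is the set of points near which no smooth psh function on $X$ is strictly psh. Some smooth psh exhaustion is strictly psh on all of $X\setminus\Sigma$ \cite[Lemma 3.1]{ST}. Hence, by Grauert's theorem \cite{G1}, $X$ is Stein if and only if $\Sigma=\varnothing$.

Two mechanisms classically produce points of $\Sigma$: compact complex subspaces, and Levi flat level sets with dense leaves. We say that $X$ is of \emph{Grauert type} if all components of the regular levels of the exhaustion are of the second kind. Mongodi, Slodkowski and Tomassini \cite{MST} asked whether anything else can happen. They settled the case of surfaces with a real analytic psh exhaustion. Such a surface is a modification of a Stein space, is proper over a curve, or is of Grauert type.

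In higher dimension, the known descriptions of $\Sigma$ are potential theoretic. It is a union of compact sets with the local maximum property \cite{ST,Sl1}, and it contains the supports of Sibony's Levi currents \cite{Si,BiMo}. Such properties do not by themselves give a complex structure. Mongodi and Tomassini \cite[Section 1]{MT} observe that they know no kernel which fails to be a union of compact subspaces and relatively compact immersed complex spaces.

We determine $\Sigma$ in all dimensions, under the hypothesis of \cite{MST}. Given a real analytic psh exhaustion $\alpha$, put
$$\theta=dd^ce^\alpha=e^\alpha(dd^c\alpha+d\alpha\wedge d^c\alpha),\qquad d^c=i(\bar\p-\p).$$
A closed irreducible complex subvariety $V\subset X$ of positive dimension, compact or not, is called \emph{null} if $\theta^{\dim V}$ vanishes identically on $V_{\rm reg}$.

\begin{structure}
Let $X$ be a weakly complete manifold of dimension $n$ with a real analytic psh exhaustion $\alpha$. Then $\Sigma$ is a closed complex analytic subset of $X$. It is the union of the null subvarieties. It is also the set of points lying on a germ of complex curve along which $\alpha$ is constant. Exactly one of the following holds:
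\begin{itemize}
\item[i)] all irreducible components of $\Sigma$ are compact, and $X$ is a modification of a Stein space at a discrete set of points;
\item[ii)] $\Sigma$ is a proper analytic subset with a noncompact irreducible component;
\item[iii)] $\Sigma=X$, which happens if and only if $\theta^n\equiv0$.
\end{itemize}
If $V$ is an irreducible component of $\Sigma$ and $k$ is the generic rank of $\theta$ on $V$, then:
\begin{itemize}
\item[a)] $k<\dim V$, and a dense open subset of $V$ is foliated by complex manifolds of dimension $\dim V-k$ contained in levels of $\alpha$;
\item[b)] no locally bounded psh function on $X$ is strictly psh near a point of $V$;
\item[c)] if $k=0$, then $V$ is compact; if $k=1$, then a desingularization of $V$ is proper over an open Riemann surface or is of Grauert type.
\end{itemize}
\end{structure}

By b), the kernel does not depend on the regularity class used to define it. For $n=2$ one recovers the three cases of \cite{MST}. Case ii) first appears in dimension three.

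Call a nonempty real analytic set \emph{Levi flat} if, near each point of a dense open subset, it is a CR submanifold whose complex tangent bundle is nonzero and integrable. Complex subvarieties of positive dimension are examples, and so are the regular levels in a manifold of Grauert type. The Levi problem then has the following answer.

\begin{corol}\label{levi}
For $X$ as in the Structure Theorem, the following are equivalent:
\begin{itemize}
\item[1)] $X$ is Stein;
\item[2)] $\int_V\theta^{\dim V}>0$ for every closed irreducible subvariety $V$ of positive dimension;
\item[3)] $X$ contains no compact Levi flat real analytic set.
\end{itemize}
\end{corol}

In this sense the two classical mechanisms, with Levi flat sets of any codimension allowed, detect every failure of Steinness. They do not describe every leaf. Example \ref{ball} is a fourfold whose generic leaf is dense in a hypersurface that is not Levi flat.

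Without real analyticity we prove a weaker dichotomy. Let $\Sigma^0$ be the kernel defined by continuous psh functions.

\begin{theorem}\label{dich}
Let $X$ be a connected noncompact complex manifold of dimension $n$ with a continuous psh exhaustion $\varphi$. Then one of the following holds:
\begin{itemize}
\item[1)] $(dd^cv)^n=0$ for every locally bounded psh function $v$ on $X$, and $\Sigma^0=\Sigma=X$;
\item[2)] $\Sigma^0$ is locally pluripolar, and so is $\Sigma$ if $\varphi$ is smooth.
\end{itemize}
\end{theorem}

Thus strict plurisubharmonicity at one point spreads to the complement of a closed pluripolar set. By contrast, the core defined by bounded psh functions on a strictly pseudoconvex domain can have interior points \cite{Sl2}. The two regularity hypotheses on $\varphi$ are different from dimension three on \cite{CX}.

The closest relatives of the Structure Theorem concern compact manifolds. They are the theorems of Nakamaye \cite{Nak} and Collins--Tosatti \cite{CT}, which identify the non-K\"ahler locus of a nef and big class with its null locus. Their proofs start from intersection numbers and K\"ahler currents, which we do not have here. On the Stein side, the model is the theorem of Diederich and Forn\ae ss \cite{DF} that a compact real analytic subset of $\C^n$ contains no germ of complex curve. We borrow their use of Segre varieties.

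Our method is as follows. The set $A$ swept out by the curves in the levels of $\alpha$ is semianalytic, and we show that it contains its own complexification. Consider a tube of radius $r$ around a compact part of $A$ whose complexification has dimension $d$. If the complexification left $A$, the tube would have capacity at least of order $(\log1/r)^{d-n}$. But the curves in $A$ can be continued indefinitely inside a compact set. The maximum principle along them shows that the tube is controlled by finitely many arbitrarily thin slices, whose capacity is an arbitrarily small multiple of $(\log 1/r)^{d-n}$.

Three questions are left open. We do not prove that $\Sigma$ is analytic when the exhaustion is only smooth. We do not construct holomorphic functions in case ii). We do not classify the foliations in a) when $k\ge2$.

Section 2 contains examples. Section 3 studies the curves in the levels of $\alpha$. Section 4 sets up the capacity estimates and proves Theorem \ref{dich}. The main step is in Section 5, and Section 6 proves the Structure Theorem and Corollary \ref{levi}. An area bound is proved in the Appendix.

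\section{Examples}

\begin{ex}
The following construction goes back to Grauert \cite{G2}. Over a compact Riemann surface of positive genus, let $F$ be a unitary flat line bundle and $L$ a negatively curved one. On $X=F\oplus L$, let $\alpha$ be the squared norm. Locally $\alpha=|w|^2+|y|^2e^{\psi(z)}$ with $\psi$ strictly subharmonic. So $\alpha$ is strictly psh off the null surface $F=\{y=0\}$, and $\Sigma=F$. This is case ii). The surface $F$ is proper over a curve if the bundle is torsion, and of Grauert type otherwise.
\end{ex}

\begin{ex}
The Structure Theorem has no local version. On $\{|z|<1\}\times\C$, the function $({\rm Im}\,w)^2/(1-|z|^2)$ is real analytic and psh, and it is strictly psh where ${\rm Im}\,w\neq0$. The curves in its levels fill the real hypersurface $\{{\rm Im}\,w=0\}$.
\end{ex}

\begin{ex}\label{ball}
Give $\C^3$ the Hermitian form $|v_1|^2+|v_2|^2-|v_3|^2$. View the ball $\mathbb B^2$ as the set of negative lines $\ell=\C(z,1)$. Let $E\to\mathbb B^2$ be the holomorphic bundle with fibres $\C^3/\ell$, and let $\alpha$ be the squared norm induced by $\C^3/\ell\cong\ell^\perp$. On the class of $(w,0)$,
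$$\alpha=|w|^2+\frac{|\langle w,z\rangle|^2}{1-|z|^2}.$$
The group $G=SU(2,1)$ preserves $\alpha$ and is transitive on each level. At $z=0$ the Levi form of $\alpha$ is $|dw|^2+|\langle dz,w\rangle|^2$, and $d\alpha$ vanishes on its kernel. Hence $\alpha$ is psh, and $\theta$ has rank $3$ off the zero section. If $\Gamma\subset G$ is a torsion free cocompact lattice, then $X=\Gamma\backslash E$ is a fourfold in case iii).

The leaves come from the discs $\{(\ell,v+\ell):\ell\perp v\}$, with $v$ a fixed positive vector. Such a disc is an orbit of the stabilizer $SU(1,1)$ of $v$. By Moore's ergodicity theorem \cite{Mo}, almost every leaf is dense in its level. The positive levels have Levi form of rank $2$, so the closure of a generic leaf is neither complex nor Levi flat. The foliation is not even holomorphic, since along $z=0$ it is spanned by $\bar w_2\p_{z_1}-\bar w_1\p_{z_2}$. Foliations of this kind are familiar in rigidity theory \cite{Mok}.
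\end{ex}

\section{Levels and complex curves}

Except in Section 4, $X$ has a real analytic psh exhaustion $\alpha$. Let $A$ be the set of $x\in X$ for which there is a nonconstant holomorphic germ $\gamma:(\C,0)\to(X,x)$ with $\alpha\circ\gamma$ constant.

\subsection{Comparison with the kernel}
We use two known results.
\begin{itemize}
\item[(F1)] In a real analytic subset of a complex manifold, the points lying on a germ of complex curve contained in the subset form a closed semianalytic set \cite[Theorem 1.1]{ARS}.
\item[(F2)] Let $M$ be a real analytic pseudoconvex hypersurface containing no germ of complex curve through $p$. Then $M$ is of finite type at $p$ \cite{DF,DA}, so a compact neighbourhood $K$ of $p$ in $M$ has Catlin's property (P) \cite{Ca}. That is, there are smooth functions $0\le\lambda\le1$ whose complex Hessian is as large as we please, in all directions, on $K$.
\end{itemize}

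\begin{propos}\label{closed}
The set $A$ is closed and semianalytic, and $\Sigma\subset A$.
\end{propos}

\begin{proof}
Work in a chart centred at $x$ on which $\alpha$ is less than a constant $c'$. The hypersurface
$$M=\{(z,w)\in\C^n\times\C:\alpha(z)+|w|^2=c'\}$$
is smooth, real analytic and pseudoconvex. On a complex curve in $M$, the subharmonic functions $\alpha$ and $|w|^2$ have constant sum, so $w$ and $\alpha$ are constant. Thus $z\in A$ if and only if $M$ contains a germ of curve through $(z,\sqrt{c'-\alpha(z)})$. The first assertion follows from (F1).

Let $x\notin A$, $c=\alpha(x)$ and $\beta=dd^c|z|^2$. Apply (F2), restrict to $w=\sqrt{c'-c}$, and rescale $z$. We get a smooth function $0\le\lambda\le1$ on $\overline B=\{|z|\le1\}$ with $dd^c\lambda\ge4\beta$ on $\overline B\cap\{\alpha=c\}$. The function $v=\lambda+2-3|z|^2$ is strictly psh near this set, $v(0)\ge2$, and $v\le0$ on $\p B$.

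Choose a cutoff $\chi\ge0$ with $\chi(c)=1$, supported so close to $c$ that $\chi(\alpha)dd^cv\ge0$ on $\overline B$. By the Cauchy--Schwarz inequality,
$$dd^c(\chi(\alpha)v)\ge-\tfrac14\beta-C(d\alpha\wedge d^c\alpha+dd^c\alpha)$$
for some $C$. Hence, for large $t$,
$$\psi=te^\alpha+\chi(\alpha)v+\tfrac12|z|^2-1$$
is strictly psh on $\overline B$. Moreover $\psi\le te^\alpha-\frac12$ on $\p B$, and $\psi\ge te^\alpha+1$ at $0$. A regularized maximum of $\psi$ and $te^\alpha$, extended by $te^\alpha$, is smooth and psh on $X$, and strictly psh near $x$.
\end{proof}

\begin{propos}\label{null}
Every null subvariety $V$ satisfies a) and b) of the Structure Theorem. In particular $V\subset\Sigma$.
\end{propos}

\begin{proof}
Put $p=\dim V-k\ge1$. By real analyticity, $\theta$ has rank $k$ on a dense open subset of $V_{\rm reg}$. There its kernel is a complex distribution, integrable because $d\theta=0$. Since $\theta\ge e^\alpha d\alpha\wedge d^c\alpha$, the form $d\alpha$ vanishes on the kernel. This proves a).

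On that open set the $(2k+1)$-form $d\alpha\wedge\theta^k$ comes from the normal space of the foliation, which has real dimension $2k$. So it vanishes on $V_{\rm reg}$. Given $x\in V$, choose a compactly supported smooth $\chi\ge0$ with $\chi(\alpha(x))>0$. Then
$$T=\chi(\alpha)\,\theta^k\wedge[V]$$
is a closed positive current of bidimension $(p,p)$ with compact support.

Let $u$ be psh and locally bounded on $X$. The positive measure $(dd^cu)^p\wedge T$ (see \cite[III.3]{De}) is $dd^c$ of a compactly supported current, so it is zero. If $dd^cu\ge\delta\,dd^c|z|^2$ near $x$ with $\delta>0$, this measure would dominate $\delta^p(dd^c|z|^2)^p\wedge T\ne0$ there. This proves b).
\end{proof}

\subsection{Uniform size of the curves}
The next lemma is proved in the Appendix.

\begin{lemma}\label{area}
Every point of $X$ is the centre of a chart $\{|z|<4\}$ for which there is a constant $\mu$ with the following property. Each $y\in A$ with $|y|<1$ lies on a closed irreducible curve of the ball $B(y,1)$, of area at most $\mu$, on which $\alpha$ is constant.
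\end{lemma}

\begin{lemma}\label{proj}
Given $\mu$, there are $s>0$ and linear forms $\ell_1,\dots,\ell_q$ on $\C^n$ with the following property. If $C\ni0$ is a closed curve of the unit ball of area at most $\mu$, then $|\ell_i|>s$ on $C\cap\{|z|=\tau\}$ for some $i$ and some $\tau\in(0,1)$.
\end{lemma}

\begin{proof}
Take a dense sequence $(\ell_i)$ of linear forms. Suppose that for each $q$ a curve $C_q$ violates the assertion for $\ell_1,\dots,\ell_q$ and $s=1/q$. By Bishop's theorem \cite{Bi}, a subsequence converges locally in the Hausdorff sense to a curve $C\ni0$. Some $\ell_i$ vanishes identically on no branch of $C$ at $0$. It then has no zero on $C\cap\{|z|=\tau\}$ for a small $\tau$. For large $q$ this contradicts the choice of $C_q$.
\end{proof}

\section{Capacity and the size of the kernel}

In this section $\varphi$ is a continuous psh exhaustion of $X$ and $\Omega=\{\varphi<c\}$. We fix a Riemannian metric on $X$ and write $E^r$ for the open $r$-neighbourhood of a set $E$.

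We use the local theory of Bedford and Taylor \cite{BT1,BT2,BT3}. Their comparison principle also holds on $\Omega$, although $\Omega$ need not be Stein. If $u,v$ are bounded and psh on $\Omega$ and $\{u<v\}\Subset\Omega$, then
\begin{equation}\label{comp}
\int_{\{u<v\}}(dd^cv)^n\le\int_{\{u<v\}}(dd^cu)^n.
\end{equation}
Indeed, $w=\max(u,v-\delta)$ equals $u$ off a compact set. By Stokes' theorem, $(dd^cw)^n$ and $(dd^cu)^n$ have the same mass on a larger compact set. Also $(dd^cw)^n$ equals $(dd^cu)^n$ on $\{u>v-\delta\}$ and $(dd^cv)^n$ on $\{u<v-\delta\}$. Subtracting and letting $\delta\downarrow0$ gives \eqref{comp}.

\subsection{Capacity of tubes}
For a Borel set $E\subset\Omega$, put
$$\cp(E)=\sup\Big\{\int_E(dd^cv)^n:\ v\text{ psh on }\Omega,\ -1\le v\le0\Big\}.$$
This set function is monotone and subadditive. For an open set $G\Subset\Omega$, put
$$u_G=\sup\{v\text{ psh on }\Omega:\ v\le0,\ v|_G\le-1\}.$$
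Since $G$ is open, the upper regularization of $u_G$ is a competitor. So $u_G$ is psh, $-1\le u_G\le0$, and $u_G=-1$ on $G$. Balayage on coordinate balls shows that $(dd^cu_G)^n=0$ off $\overline G$.

\begin{lemma}\label{sub}
For $\eta>0$ we have $\cp(\{u_G<-2\eta\})\le\eta^{-n}\cp(\overline G)$.
\end{lemma}

\begin{proof}
We have $u_G\ge C(\varphi-c)$ for large $C$. So for psh $v$ with $-1\le v\le0$,
$$\{u_G<-2\eta\}\subset\{u_G<\eta(v-1)\}\subset\{u_G<-\eta\}\Subset\Omega.$$
By \eqref{comp}, the mass of $\eta^n(dd^cv)^n$ on the first set is at most $\int_{\overline G}(dd^cu_G)^n\le\cp(\overline G)$.
\end{proof}

\begin{lemma}\label{tubes}
{\rm a)} If coordinates $w$ map an open subset of $\Omega$ onto the unit polydisc and $0<r_j<1$, then
$$\cp(\{|w_1|\le r_1,\dots,|w_n|\le r_n\})\le(2\pi)^n\prod_j(\log1/r_j)^{-1}.$$
{\rm b)} Let $V\Subset\Omega$ be a locally closed complex submanifold of dimension $d$, not contained in $\Sigma$. There is $\kappa>0$ such that, for all small $r$,
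$$\cp(V^r)\ge\kappa(\log1/r)^{d-n}.$$
\end{lemma}

\begin{proof}
a) Competitors on $\Omega$ restrict to competitors on the unit polydisc. The right side is the relative capacity there, that is, the Monge--Amp\`ere mass of the extremal function $\max\{-1,\max_j\log|w_j|/\log(1/r_j)\}$.

b) Take coordinates $w=(w',w'')\in\C^d\times\C^{n-d}$ centred at a point of $V\setminus\Sigma$, with $V=\{w''=0\}$. After scaling, $\{|w|\le1\}\subset\Omega$, and there is a smooth psh function $\phi$ on $X$ with $\phi-|w|^2$ psh on this ball. Put
$$v_r=\max\Big\{-1,\frac{\log|w''|}{\log1/r}\Big\},\qquad\psi=8(\phi-|w|^2)+v_r+|w'|^2+4,$$
with $v_r=0$ if $d=n$. Then $\psi<8\phi$ for $|w|=1$ and $\psi>8\phi$ for $|w|\le\frac12$. So $\Psi=\max(\psi,8\phi)$, extended by $8\phi$, is psh on $X$. It is bounded on $\Omega$ independently of $r$. On $\{|w|<\frac12\}$,
$$(dd^c\Psi)^n\ge(dd^cv_r)^{n-d}\wedge(dd^c|w'|^2)^d.$$
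The mass of the right side on $\{|w'|\le\frac14,\ |w''|\le r\}$ is a positive constant times $(\log1/r)^{d-n}$. This set lies in $V^{Cr}$ for a fixed $C$, which gives b).
\end{proof}

\subsection{Proof of Theorem \ref{dich}}
If all locally bounded psh functions have zero Monge--Amp\`ere measure, then none is strictly psh anywhere, and 1) holds. Suppose instead that $(dd^cv)^n\ne0$ for some such $v$.

Let $K$ be any connected compact set on which $(dd^cv)^n$ has positive mass. Choose $c>c_1\ge\max_K\varphi$. Choose a smooth convex $\chi$ with $\chi=0$ on $(-\infty,c_1]$ and $\chi(c)=1$, and put $h_0=\chi(\varphi)$. Then $\Omega=\{h_0<1\}$.

Let $\mathcal H$ be the family of continuous psh functions $h\ge h_0$ on $X$ such that $\{h>h_0\}\Subset\Omega$ and $h$ is strictly psh on $\{h>h_0\}$. It contains $h_0$ and is closed under taking maxima. By the maximum principle, $H=\sup\mathcal H$ satisfies $h_0\le H\le1$ on $\Omega$. Clearly
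\begin{equation}\label{onsigma}
H=h_0\quad\text{on }\Sigma^0.
\end{equation}

If $\varphi$ is smooth, \eqref{onsigma} holds on $\Sigma$ too. Indeed, suppose $h(x)-h_0(x)=5\delta>0$. Richberg's theorem \cite{Ri} gives a smooth strictly psh $\tilde h$ on $\{h>h_0\}$ with $|\tilde h-h|<\delta$. A regularized maximum of $\tilde h-3\delta$ and $h_0$, extended by $h_0$, is smooth and psh on $X$, and strictly psh near $x$.

We claim that the upper regularization $H^*$ satisfies $(dd^cH^*)^n=0$ on $\Omega$. Let $B=\{|z|<1\}\Subset\Omega$ be a ball in a larger chart. For $h\in\mathcal H$, let $g\ge h$ be the continuous psh solution of $(dd^cg)^n=0$ in $B$ with $g=h$ on $\p B$. For every $\delta>0$, the function
$$\max\{h,\ g+\delta(|z|^2-2)\},$$
extended by $h$, belongs to $\mathcal H$. Hence $h\le g\le H$ on $B$. Apply this to a sequence $h_j\in\mathcal H$ increasing to $H$. The corresponding $g_j$ increase to $H$ on $B$. The claim follows from the continuity of the Monge--Amp\`ere operator along increasing sequences.

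Normalize $v$ so that $-1\le v\le0$ on $\Omega$, and apply \eqref{comp} to $H^*$ and $1+\eta(v-1)$. (An auxiliary function with positive Monge--Amp\`ere density plays a similar role in \cite{DT}.) We find that $\{H^*<1-2\eta\}$ is $(dd^cv)^n$-null for each $\eta>0$. So $H^*=1$ at some point of $K$. By the maximum principle, $H^*\equiv1$ on the component of $\Omega$ containing $K$.

Since $h_0=0$ on $K$, \eqref{onsigma} gives $\Sigma^0\cap K\subset\{H<H^*\}$, and likewise for $\Sigma$ if $\varphi$ is smooth. Negligible sets are locally pluripolar \cite{BT2}. As $K$ can be arbitrarily large, 2) holds. \qed

\section{Propagation of complex curves}

We return to the real analytic case. The set $A$ is closed and semianalytic. By the uniformization theorem \cite[Theorem 0.1]{BM}, there are a real analytic manifold $N$, possibly disconnected, and a proper real analytic map
$$f:N\to X,\qquad f(N)=A.$$
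A \emph{complexification of $f$ at $a\in N$} is a holomorphic map $F:P\to X$, defined on a polydisc $P\subset\C^m$ about $0$, which equals $f$ on $P\cap\R^m$ in real analytic coordinates centred at $a$. Let $d(a)$ be its generic rank. This is the maximal dimension, near $a$, of the complex span of the image of $df$. By analyticity it is constant on each component of $N$.

\begin{theorem}\label{key}
Let $Z\subset A$ be a closed complex analytic subset of $X$, and suppose that
$$A\setminus Z\subset f(\{a:d(a)\le d\}).$$
If $d(a_0)=d$, then a complexification of $f$ at $a_0$ maps a neighbourhood of $0$ into $A$.
\end{theorem}

If $f$ maps a neighbourhood of $a_0$ into $Z$, so does its complexification, by the identity theorem. We may therefore assume that $f^{-1}(Z)$ is nowhere dense near $a_0$. Fix $c>c_1>\alpha(f(a_0))$ and put
$$\Omega=\{\alpha<c\},\qquad Y_0=(A\setminus Z)\cap\{\alpha<c_1\},\qquad Y=\overline{Y_0}.$$
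Then $Y$ is compact in $\Omega$, and $f$ maps a neighbourhood of $a_0$ into $Y$. Since $f$ is proper, $Y=f(K)$ for the compact set
$$K=f^{-1}(Y)\cap\{a:d(a)\le d\}.$$

\subsection{Choice of the slices}
Cover $Y$ by the unit balls of finitely many charts from Lemma \ref{area}. In each chart take the linear forms of Lemma \ref{proj}; we may use a common $s$. List all these forms as $g_1,g_2,\dots$, and let $D_i$ be the ball $\{|z|\le3\}$ in the chart of $g_i$. There is a constant $L\ge1$ such that, for all small $\rho$:
\begin{itemize}
\item[$(*)$] each $x\in Y^\rho$ lies, for some $i$, on a compact piece of complex curve $C\subset D_i\cap Y^{L\rho}$ whose boundary is contained in $\{|g_i-g_i(x)|>s\}$.
\end{itemize}
To see this, pick $y\in Y_0$ within distance $\rho$ of $x$, and let $C_y$ be the curve of Lemma \ref{area}. It lies in $A\cap\{\alpha<c_1\}$, is irreducible, and is not contained in $Z$. Hence $C_y\subset Y$. With $i$ and $\tau$ given by Lemma \ref{proj}, take for $C$ the translate of $C_y\cap\overline B(y,\tau)$ by $x-y$. Its boundary is understood to be the part on the translated sphere.

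For each $i$, cover $K\cap f^{-1}(D_i)$ by the real parts of finitely many complexifications $F:P\to X$, with images in $\Omega$ and in the chart of $g_i$. Let $R_F\subset P$ be the proper analytic subset where $F$ has less than its generic rank. Call $b\in\C$ \emph{exceptional for $i$} if, for one of these $F$, either $b$ is a critical value of $g_i\circ F$, or $g_i\circ F\equiv b$ on an irreducible component of $R_F$. There are only countably many such $b$.

Choose a finite set $\Lambda_i$ of nonexceptional values such that each point of $g_i(D_i)$ is at distance less than $s/4$ from $\Lambda_i$. For $0<\varepsilon<s/4$, put
$$S(\varepsilon)=\bigcup_i\bigcup_{b\in\Lambda_i}\{x\in D_i:|g_i(x)-b|\le\varepsilon\}.$$

\subsection{The slices control the tube}

\begin{lemma}\label{hit}
Fix $\varepsilon$, and let $r$ be small enough in terms of $\varepsilon$. If $u$ is psh on $\Omega$, $-1\le u\le0$, and $u=-1$ on $S(\varepsilon)\cap Y^r$, then $u\le-\frac12$ on $Y^{r^2}$.
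\end{lemma}

\begin{proof}
Put $M(\rho)=1+\sup_{Y^\rho}u\in[0,1]$. Let $L\rho\le r$ and $x\in Y^\rho$. Take $i$ and $C$ from $(*)$, and $b\in\Lambda_i$ with $|g_i(x)-b|<s/4$.

If $|g_i(x)-b|\le\varepsilon$, then $u(x)=-1$. Otherwise $x$ belongs to the compact set
$$C\cap\{\varepsilon\le|g_i-b|\le s/2\},$$
which does not meet the boundary of $C$. On this set $1+u\le M(L\rho)$, and $1+u=0$ where $|g_i-b|=\varepsilon$. The maximum principle on the curve gives
$$1+u(x)\le M(L\rho)\,\frac{\log(|g_i(x)-b|/\varepsilon)}{\log(s/2\varepsilon)}\le\sigma M(L\rho),\qquad\sigma=\frac{\log(s/4\varepsilon)}{\log(s/2\varepsilon)}<1.$$
Thus $M(\rho)\le\sigma M(L\rho)$, and so $M(L^{-j}r)\le\sigma^j$ for every $j$. Choose $j$ with $\sigma^j\le\frac12$, and require $r\le L^{-j}$.
\end{proof}

\subsection{The slices have small capacity}
Near its singular points, $Y$ is not known to lie in a complex analytic set of dimension $d$. We avoid these points by moving away from them along analytic discs.

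\begin{lemma}\label{cover}
There is a constant $C_0$ with the following property. For all small $\varepsilon$, and all $r$ small enough in terms of $\varepsilon$, there is an open set $G\Subset\Omega$ such that $u_G=-1$ on $S(\varepsilon)\cap Y^r$ and
$$\cp(\overline G)\le C_0(\log1/\varepsilon)^{-1}(\log1/r)^{d-n}.$$
\end{lemma}

\begin{proof}
Fix $i$ and $b\in\Lambda_i$. Let $a$ belong to the compact set
$$K_{i,b}=\{a\in K:f(a)\in D_i,\ g_i(f(a))=b\}.$$
Let $F$ be one of the chosen complexifications whose real part contains $a$. Its generic rank is some $d'\le d$.

As $b$ is not exceptional, there are holomorphic coordinates $\zeta$ centred at $a$ with $\zeta_1=g_i\circ F-b$. For the same reason, $R_F$ does not contain the germ of $\{\zeta_1=0\}$. So there is an arbitrarily small vector $\xi$ with $\xi_1=0$ such that
$$\Gamma=\{t\xi:|t|=1\}$$
is disjoint from $R_F$. If $a\notin R_F$, which is automatic when $\dim P=1$, we take $\xi=0$.

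Near each point of $\Gamma$, the map $F$ is a submersion onto a complex submanifold of dimension $d'$. On this submanifold $dg_i\ne0$, because $d\zeta_1\neq0$. Hence there are coordinates $w$, centred at the image point and mapping an open subset of $\Omega$ onto the unit polydisc, such that $w_1$ is a constant multiple of $g_i-b$ and the submanifold is $\{w_j=0,\ j>d'\}$. Finitely many such charts serve for a neighbourhood of $\Gamma$.

Consequently there are a neighbourhood $W$ of $a$ and a constant $L'$, both independent of $\varepsilon$ and $r$, with the following property for small $\varepsilon$ and $r$. Let $\zeta\in W$ with $|\zeta_1|\le2\varepsilon$, and let $x$ be within distance $r$ of $F(\zeta)$. In the chart of $g_i$, consider the disc
\begin{equation}\label{disc}
t\mapsto F(\zeta+t\xi)+x-F(\zeta),\qquad|t|\le1.
\end{equation}
This disc lies in $\Omega$. Each of its boundary points lies, for one of the charts $w$, in the polydisc
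\begin{equation}\label{poly}
|w_1|<L'\varepsilon,\qquad|w_j|<\tfrac12\ \ (2\le j\le d'),\qquad|w_j|<L'r\ \ (j>d').
\end{equation}

Cover each $K_{i,b}$ by finitely many such $W$, and let $G$ be the union of all the resulting polydiscs \eqref{poly}. Their number does not depend on $\varepsilon$ or $r$. Since $d'\le d$, Lemma \ref{tubes} a) gives the capacity bound.

Now let $x\in S(\varepsilon)\cap Y^r$, say $x\in D_i$ and $|g_i(x)-b|\le\varepsilon$. Choose $a'\in K$ with $f(a')$ within distance $r$ of $x$. As $\varepsilon,r\to0$, such points $a'$ accumulate only on $K_{i,b}$. So for small $\varepsilon$ and $r$, the point $a'$ lies in one of the sets $W$ covering $K_{i,b}$. If $r$ is small in terms of $\varepsilon$, then also $|\zeta_1(a')|\le2\varepsilon$. Thus $x$ is the centre of a disc \eqref{disc} with boundary in $G$, and $u_G(x)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
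Let $F:P\to X$ be a complexification at $a_0$. Shrink $P$ so that $F(P\cap\R^m)\subset Y$ and $F(P)$ is relatively compact in a chart contained in $\Omega$. The set $P\cap\R^m$ is not pluripolar. By the two constants theorem, there is $\eta>0$ such that every nonpositive psh function on $P$ which is at most $-\frac12$ on $P\cap\R^m$ is less than $-2\eta$ on $\frac12P$.

Suppose that $F(\frac12P)\not\subset A$. The set $A$ is closed and $F$ has generic rank $d$. So $F(\frac12P)$ contains a $d$-dimensional complex submanifold $V$ disjoint from $A$. By Proposition \ref{closed}, $V$ is disjoint from $\Sigma$. Let $\kappa$ be given by Lemma \ref{tubes} b).

Take $\varepsilon$ small, then $r$ small, and let $G$ be given by Lemma \ref{cover}. By Lemma \ref{hit}, $u_G\le-\frac12$ on $Y^{r^2}$. For $e\in\C^n$ with $|e|<r^3$, the psh function $\zeta\mapsto u_G(F(\zeta)+e)$ is therefore at most $-\frac12$ on $P\cap\R^m$. So it is less than $-2\eta$ on $\frac12P$. It follows that
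$$V^{r^4}\subset\{u_G<-2\eta\}.$$
Lemmas \ref{tubes} b), \ref{sub} and \ref{cover} now give
$$\kappa\,(4\log1/r)^{d-n}\le\eta^{-n}C_0(\log1/\varepsilon)^{-1}(\log1/r)^{d-n}.$$
The powers of $\log1/r$ cancel, and $\kappa,\eta,C_0$ do not depend on $\varepsilon$. For small $\varepsilon$ this is a contradiction.
\end{proof}

\section{Analyticity of the minimal kernel}

A holomorphic map $\Phi:W\to X$ is \emph{semiproper} if for each compact $E\subset X$ there is a compact $E'\subset W$ with $\Phi(E')=E\cap\Phi(W)$. By Kuhlmann's theorem \cite{Ku}, the image of a semiproper holomorphic map is a closed complex analytic subset.

\begin{theorem}\label{analytic}
The set $A$ is complex analytic.
\end{theorem}

\begin{proof}
Put $N_d=\{a\in N:d(a)\ge d\}$ and $Z_d=f(N_d)$, a closed set. We prove by descending induction that $Z_d$ is complex analytic, and that $f$ has at each point of $N_d$ a complexification with image in $Z_d$. For $d=n+1$ both sets are empty.

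Assume the assertion for $d+1$, and let $d(a)=d$. Theorem \ref{key}, with $Z=Z_{d+1}$, gives a complexification $F:P\to X$ at $a$ with $F(P)\subset A$. Off $N_d$, the analytic map $f$ has real rank at most $2d-2$. Hence $A\setminus Z_d$ has zero $2d$-dimensional Hausdorff measure. Near a point where it has rank $d$, the map $F$ is a submersion onto a $d$-dimensional complex manifold contained in $A$. The closed set $Z_d$ is dense in this manifold, so contains it. Such points are dense in $P$, and therefore $F(P)\subset Z_d$.

Choose countably many complexifications with images in $Z_d$ whose real parts cover $N_d$. Together they define a holomorphic map from a disjoint union of polydiscs to $X$, with image exactly $Z_d$. For compact $E\subset X$, the compact set $f^{-1}(E)\cap N_d$ is covered by compact subsets of finitely many of the real parts. So the map is semiproper, and $Z_d$ is analytic. Finally, $A=Z_0$.
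\end{proof}

The case of rank one is treated along the lines of \cite[Section 4]{MST}. We use Nishino's theorem (\cite{Ni1} for surfaces, \cite{Ni2} in general), in the following form. Suppose that an open subset of a weakly complete manifold $X$ has a proper holomorphic submersion onto a disc, with connected fibres. Then there is a nonconstant holomorphic map from $X$ to a Riemann surface which is constant on these fibres.

\begin{propos}\label{one}
If $n\ge2$ and $\theta^2\equiv0$, then $X$ is proper over an open Riemann surface or is of Grauert type.
\end{propos}

\begin{proof}
Let $M$ be a component of a regular level. Near $M$, the form $dd^c\alpha$ is a function times $d\alpha\wedge d^c\alpha$. Hence $\ker\p\alpha$ is a holomorphic foliation, and on $M$ it is defined by the closed nonsingular form $d^c\alpha|_M$. The leaves of such a form have no holonomy in $M$, and they are all dense or all compact. If they are dense for every $M$, then $X$ is of Grauert type.

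Otherwise let $D$ be a compact leaf. Its holonomy in $X$ is holomorphic and fixes a real curve pointwise, so it is trivial. By Reeb stability, the leaves near $D$ are the fibres of a proper holomorphic submersion onto a disc. Let $h$ be the map given by Nishino's theorem. Then $dh\wedge\p\alpha=0$ near $D$, and hence on $X$.

At a generic point of a component of a fibre, $h$ has the local form $y^j$ for a coordinate $y$. So $dy\wedge\p\alpha=0$, and $\alpha$ is constant on that component. Thus all connected components of the fibres of $h$ are compact. The Stein factorization \cite{Car} of $h$ is the required proper map.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
By Theorem \ref{analytic}, $A$ is analytic, and by definition it has no isolated points. Let $V$ be an irreducible component, and let $x\in V_{\rm reg}$ lie on no other component. A germ of curve through $x$ on which $\alpha$ is constant lies in $A$, hence in $V$. The form $\theta$ vanishes on this curve, so $\theta|_V$ is degenerate at $x$. Therefore $V$ is null.

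By Propositions \ref{null} and \ref{closed},
$$A\subset\bigcup_{V\text{ null}}V\subset\Sigma\subset A.$$
This gives the two descriptions of $\Sigma$, the characterization of case iii), and assertions a) and b). If $k=0$, then $\alpha$ is constant on $V$, so $V$ is compact. If $k=1$, apply Proposition \ref{one} to a desingularization of $V$. This proves c).

Suppose finally that all components of $\Sigma$ are compact. Let $\phi$ be a smooth psh exhaustion which is strictly psh off $\Sigma$. It is constant on each component, and the components are locally finite. So there are regular values $c_j\to\infty$ outside $\phi(\Sigma)$. The sets $\{\phi<c_j\}$ are strongly pseudoconvex, hence holomorphically convex, and each is Runge in the next \cite{G1,Nar}. Thus $X$ is holomorphically convex, as in the proof of \cite[Theorem 4.4]{MST}. Every compact subvariety of positive dimension is null. So the Remmert reduction contracts precisely the connected components of $\Sigma$, and we are in case i).
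\end{proof}

\begin{proof}[Proof of Corollary \ref{levi}]
Conditions 1) and 2) both say that $\Sigma=\varnothing$. A Stein manifold embeds in some $\C^m$, so 1) implies 3) by the theorem of Diederich and Forn\ae ss quoted in the Introduction.

Suppose $\Sigma\neq\varnothing$, and put $c=\min_\Sigma\alpha$. The set $M=\Sigma\cap\{\alpha=c\}$ is compact and real analytic. Each of its points lies on a curve in $\{\alpha=c\}$. That curve is contained in $A=\Sigma$, hence in $M$. So on the dense open set where $M$ is a CR submanifold, its complex tangent bundle is nonzero.

If this bundle were not integrable near some point, there would be arbitrarily small analytic discs with boundary in $M$ and not contained in $M$ (see \cite{Gr} or \cite[Chapter 15]{Bo}). But such a disc lies in $\Sigma$, since the local equations of $\Sigma$ vanish on its boundary. It also lies in $\{\alpha\le c\}$, by the maximum principle. So it lies in $M$. Hence $M$ is Levi flat, and 3) fails.
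\end{proof}

In dimension three, the Structure Theorem reads as follows.

\begin{corol}
A weakly complete threefold with a real analytic psh exhaustion falls into one of these cases:
\begin{itemize}
\item[1)] it is a modification of a Stein space at a discrete set of points;
\item[2)] $\Sigma$ is a locally finite union of compact curves, compact surfaces and at least one noncompact surface, and the desingularization of each noncompact one is proper over an open Riemann surface or of Grauert type;
\item[3)] it is proper over an open Riemann surface or is of Grauert type;
\item[4)] $\Sigma=X$, the generic rank of $\theta$ is $2$, and a dense open set is foliated by complex curves lying in the levels of $\alpha$.
\end{itemize}
\end{corol}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{area}]
Scale the chart so that $\alpha(z)=\tilde\alpha(z,\bar z)$, with $\tilde\alpha$ holomorphic near $\overline B\times\overline B$, where $B=\{|z|<3\}$. For $w\in B$ and $c\in\R$, put
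$$Q(w,c)=\{z\in B:\tilde\alpha(z,\bar w)=c\}.$$
Since $\alpha$ is real, $z\in Q(w,c)$ if and only if $w\in Q(z,c)$.

Consider the analytic subsets of $B$ of the form
\begin{equation}\label{family}
B\cap\Pi\cap Q(w_1,c)\cap\dots\cap Q(w_j,c),\qquad0\le j\le k,
\end{equation}
where $\Pi$ is a complex affine subspace. For fixed $k$, they form a family definable in the o-minimal structure $\R_{\rm an}$. So do their regular loci, since a complex analytic set is regular exactly where it is a $C^1$ submanifold. In a definable family the number of connected components is bounded \cite{DM}. Hence there is $b_k$ such that every set \eqref{family} has at most $b_k$ irreducible components.

Let $y\in A$ with $|y|<1$, and let $\gamma$ be a small nonconstant holomorphic disc through $y$ on which $\alpha=c$. Polarization gives $\tilde\alpha(\gamma(t),\overline{\gamma(t')})=c$ for all $t,t'$. Following \cite{DF}, and identifying $\gamma$ with its image, put
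$$E'=\bigcap_{w\in\gamma}Q(w,c),\qquad E=\bigcap_{w\in E'}Q(w,c).$$
Then $\gamma\subset E'$, so $E\subset E'$. By symmetry, $\gamma\subset E$. Every $z\in E$ lies in $Q(z,c)$, so $\alpha=c$ on $E$. Cutting successively by hyperplanes through $y$, choose $\Pi\ni y$ with $\dim_y(E\cap\Pi)=1$.

We claim that $E\cap\Pi$ has the form \eqref{family}, with $k$ independent of $y$. Start from $B\cap\Pi$. At each step, for each irreducible component not contained in $E$, choose $w\in E'$ such that $Q(w,c)$ does not contain it. Then intersect with all the chosen sets. If at most $k$ of the sets $Q(w,c)$ had been used before this step, at most $k+b_k$ have been used after it. Each step lowers the largest dimension of a component not contained in $E$. After $n+1$ steps no such component is left, which proves the claim.

Let $C$ be an irreducible component of $E\cap\Pi\cap B(y,1)$ through $y$. It is a curve. Suppose the coordinate $z_j$ is nonconstant on $C$. For all but countably many $t$, the points of $C\cap\{z_j=t\}$ lie on no other component. They are then isolated points of $E\cap\Pi\cap\{z_j=t\}$. This set has the form \eqref{family}, so there are at most $b_k$ of them. The area of $C$ is the sum of the areas of its coordinate projections, counted with multiplicity. It is therefore at most $\mu=n\pi b_k$.
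\end{proof}

\begin{thebibliography}{BiMo}

\bibitem[ARS]{ARS} J.~Adamus, S.~Randriambololona, R.~Shafikov, \emph{Tameness of complex dimension in a real analytic set}, Canad. J. Math. 65 (2013), 721--739.

\bibitem[BT1]{BT1} E.~Bedford, B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.

\bibitem[BT2]{BT2} E.~Bedford, B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BT3]{BT3} E.~Bedford, B.~A.~Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

\bibitem[BiMo]{BiMo} F.~Bianchi, S.~Mongodi, \emph{On minimal kernels and Levi currents on weakly complete complex manifolds}, Proc. Amer. Math. Soc. 150 (2022), 3927--3939.

\bibitem[BM]{BM} E.~Bierstone, P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

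\bibitem[Bi]{Bi} E.~Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.

\bibitem[Bo]{Bo} A.~Boggess, \emph{CR manifolds and the tangential Cauchy--Riemann complex}, CRC Press, 1991.

\bibitem[Car]{Car} H.~Cartan, \emph{Quotients of complex analytic spaces}, Contributions to function theory, Tata Institute, Bombay, 1960, 1--15.

\bibitem[Ca]{Ca} D.~Catlin, \emph{Global regularity of the $\bar\partial$-Neumann problem}, Proc. Sympos. Pure Math. 41 (1984), 39--49.

\bibitem[CX]{CX} Z.~Chen, B.~Xiao, \emph{Regularity of plurisubharmonic exhaustions and related problems}, arXiv:2612.09791.

\bibitem[CT]{CT} T.~Collins, V.~Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. 202 (2015), 1167--1198.

\bibitem[DA]{DA} J.~P.~D'Angelo, \emph{Several complex variables and the geometry of real hypersurfaces}, CRC Press, 1993.

\bibitem[De]{De} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, Grenoble.

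\bibitem[DF]{DF} K.~Diederich, J.~E.~Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem[DT]{DT} Nguyen Quang Dieu, Nguyen Thi Minh Thao, \emph{Maximal plurisubharmonic functions on complex manifolds}, arXiv:2611.39606.

\bibitem[DM]{DM} L.~van den Dries, C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[G1]{G1} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem[G2]{G2} H.~Grauert, \emph{Bemerkenswerte pseudokonvexe Mannigfaltigkeiten}, Math. Z. 81 (1963), 377--391.

\bibitem[Gr]{Gr} S.~J.~Greenfield, \emph{Cauchy--Riemann equations in several variables}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 275--314.

\bibitem[Ku]{Ku} N.~Kuhlmann, \emph{\"Uber holomorphe Abbildungen komplexer R\"aume}, Arch. Math. 15 (1964), 81--90.

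\bibitem[Mok]{Mok} N.~Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}, World Scientific, 1989.

\bibitem[MST]{MST} S.~Mongodi, Z.~Slodkowski, G.~Tomassini, \emph{Weakly complete complex surfaces}, arXiv:1504.07215; Indiana Univ. Math. J. 67 (2018).

\bibitem[MT]{MT} S.~Mongodi, G.~Tomassini, \emph{Minimal kernels and compact analytic objects in complex surfaces}, arXiv:1904.04059.

\bibitem[Mo]{Mo} C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966), 154--178.

\bibitem[Nak]{Nak} M.~Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. 318 (2000), 837--847.

\bibitem[Nar]{Nar} R.~Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. 146 (1962), 195--216.

\bibitem[Ni1]{Ni1} T.~Nishino, \emph{L'existence d'une fonction analytique sur une vari\'et\'e analytique complexe \`a deux dimensions}, Publ. RIMS 18 (1982), 387--419.

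\bibitem[Ni2]{Ni2} T.~Nishino, \emph{L'existence d'une fonction analytique sur une vari\'et\'e analytique complexe \`a dimension quelconque}, Publ. RIMS 19 (1983), 263--273.

\bibitem[Ri]{Ri} R.~Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968), 257--286.

\bibitem[Si]{Si} N.~Sibony, \emph{Levi problem in complex manifolds}, Math. Ann. 371 (2018), 1047--1067.

\bibitem[Sl1]{Sl1} Z.~Slodkowski, \emph{Pseudoconcave decompositions in complex manifolds}, Contemp. Math. 735 (2019), 239--259.

\bibitem[Sl2]{Sl2} Z.~Slodkowski, \emph{A class of strictly pseudoconvex domains with non-pluripolar core}, arXiv:2108.05992.

\bibitem[ST]{ST} Z.~Slodkowski, G.~Tomassini, \emph{Minimal kernels of weakly complete spaces}, J. Funct. Anal. 210 (2004), 125--147.

\end{thebibliography}
\end{document}
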